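\documentclass[12pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}

\def\SS{\mathcal S}
\def\DD{\mathcal D}
\def\maj{\mathit{maj}}
\def\pf{\noindent {\it Proof.} }
\def\qed{\hfill \rule{4pt}{7pt}}

\begin{document}
\parskip 6pt

\begin{center}
{\Large\bf On the classification of permutation patterns\\[2mm] by descent sets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 4mm

\noindent {\bf Abstract.} Dokos et al. conjectured that the patterns
$12\ldots k(k+m+1)\ldots(k+2)(k+1)$ and $(m+1)(m+2)\ldots(k+m+1)m\ldots21$ are
$\maj$-Wilf-equivalent. Yan, Ge and Zhang settled the case $m=1$. We prove the
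conjecture for all $k,m\geq1$, in the stronger form that the descent set has the same
distribution on the two classes. We then determine all pairs of patterns with this
stronger property: they are the conjectured pairs, their complements, and the pairs
inside two classes of length $4$ established by Bloom. We also show that
$\maj$-Wilf-equivalent patterns have the same descent set, and that each conjectured pair
is a whole $\maj$-Wilf-equivalence class.

\noindent {\sc Key words}: $\maj$-Wilf-equivalence, descent set, pattern avoidance, word,
RSK correspondence.

\noindent {\sc AMS Mathematical Subject Classifications}: 05A05, 05A15, 05A19.

\section{Introduction}

Let $\SS_n$ be the set of permutations of $[n]=\{1,2,\ldots,n\}$. A permutation $\sigma$
{\em contains} the {\em pattern} $\pi\in\SS_N$ if some subsequence of $\sigma$ is
order-isomorphic to $\pi$, and it {\em avoids} $\pi$ otherwise. We write $\SS_n(\pi)$ for
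the set of permutations in $\SS_n$ avoiding $\pi$. Two patterns $\pi$ and $\tau$ are
{\em Wilf-equivalent} if $|\SS_n(\pi)|=|\SS_n(\tau)|$ for all $n$. The classification of
patterns up to Wilf-equivalence is a long-standing open problem; see Vatter \cite{V} for a
recent account.

The {\em descent set} and the {\em major index} of $\sigma=\sigma_1\sigma_2\ldots\sigma_n$ are
$$
\DD(\sigma)=\{i\mid \sigma_i>\sigma_{i+1}\},\qquad \maj(\sigma)=\sum_{i\in\DD(\sigma)}i .
$$
Cutting $\sigma$ at its descents produces increasing sequences, called its {\em blocks}.
The patterns $\pi$ and $\tau$ are {\em $\maj$-Wilf-equivalent} if $\maj$ has the same
distribution on $\SS_n(\pi)$ and $\SS_n(\tau)$ for all $n$. They are
{\em $\DD$-Wilf-equivalent}, written $\pi\approx\tau$, if the same holds for $\DD$. The
second relation implies the first. It also forces $\pi$ and $\tau$ to have the same length
$N$ and, by taking $n=N$, the same descent set. The {\em reverse} and the
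{\em complement} of $\pi$ are $\pi^R=\pi_N\ldots\pi_1$ and
$\pi^C=(N+1-\pi_1)\ldots(N+1-\pi_N)$. Both operations preserve the relation $\approx$, and
complementation preserves $\maj$-Wilf-equivalence.

For $k,m\geq1$, put
$$
A_{k,m}=12\ldots k(k+m+1)\ldots(k+2)(k+1),\qquad
B_{k,m}=(m+1)(m+2)\ldots(k+m+1)m\ldots21 .
$$
We call $\{A_{k,m},B_{k,m}\}$ and $\{A_{k,m}^C,B_{k,m}^C\}$ {\em standard pairs}. Since
$A_{k,m}^R=B_{m,k}$, the reverse of a standard pair is standard. Dokos, Dwyer, Johnson,
Sagan and Selsor made the following conjecture.

\begin{conjecture}\label{conj}
{\rm(\cite{DDJSS}, Section 2)}
\begin{itemize}
\item[\rm(1)] For all $k,m\geq1$, the patterns $A_{k,m}$ and $B_{k,m}$ are
$\maj$-Wilf-equivalent.
\item[\rm(2)] Two distinct $\maj$-Wilf-equivalent patterns of length at least $5$ form a
standard pair.
\end{itemize}
\end{conjecture}

They proved part (1) for $k=m=1$. Yan, Ge and Zhang \cite{YGZ} proved that
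$A_{k,1}\approx B_{k,1}$ for all $k$, and reversal then gives $A_{1,m}\approx B_{1,m}$. To
our knowledge, every case with $k,m\geq2$ has remained open, starting with $12543$ and
$34521$. In length $4$ there are further equivalences: Bloom \cite{Bloom} proved that
$1423\approx2413\approx2314$, confirming another conjecture of \cite{DDJSS}. Other
refinements for patterns of length $4$ were obtained in \cite{ZZ,ZZY}.

Our first result proves part (1) of Conjecture \ref{conj} in full.

\begin{theorem}\label{th1}
For all $k,m,n\geq1$, there is a descent set preserving bijection between
$\SS_n(A_{k,m})$ and $\SS_n(B_{k,m})$. That is, $A_{k,m}\approx B_{k,m}$.
\end{theorem}

Our second result says that no further theorem of this kind exists. It is the descent set
version of the whole of Conjecture \ref{conj}.

\begin{theorem}\label{th2}
Two distinct patterns are $\DD$-Wilf-equivalent if and only if they form a standard pair,
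or both belong to $\{1423,2314,2413\}$, or both belong to $\{4132,3241,3142\}$.
\end{theorem}

For the major index itself we prove the following part of Conjecture \ref{conj}(2).

\begin{theorem}\label{th3}
\begin{itemize}
\item[\rm(1)] Two $\maj$-Wilf-equivalent patterns have the same descent set.
\item[\rm(2)] Every standard pair is a whole $\maj$-Wilf-equivalence class.
\end{itemize}
\end{theorem}

We do not prove Conjecture \ref{conj}(2) in general. By the theorems above, a
counterexample would consist of two patterns with the same descent set that belong to no
standard pair and are not $\DD$-Wilf-equivalent.

As in \cite{YGZ}, the proof of Theorem \ref{th1} passes through an intermediate class. Ours
is a class of words, on which the bijections are explicit; we return to permutations by
inclusion-exclusion. The proof of Theorem \ref{th2} is by induction on the length of the
patterns. Its only computer-assisted ingredient is the published check of lengths $4$ and
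$5$ in \cite{DDJSS}.

There are $2(N-2)$ standard pairs of length $N$, and they are disjoint. Hence Theorems
\ref{th1} and \ref{th2} have the following consequences. For $m=1$, the first one was
conjectured by Gowravaram and Jagadeesan \cite{GJ} and proved in \cite{YGZ}.

\begin{corollary}
For all $k,m,n,t\geq1$, the sets $\SS_n(A_{k,m})$ and $\SS_n(B_{k,m})$ have equally many
members whose descents are exactly the multiples of $t$ in $[n-1]$. For $N\geq5$, the
number of $\DD$-Wilf-equivalence classes in $\SS_N$ is $N!-2(N-2)$.
\end{corollary}

\section{Proof of Theorem \ref{th1}}

We first translate the problem into the language of words over a totally ordered alphabet.
The {\em content} of a word is the sequence of multiplicities of the letters. A word $u$
{\em includes} a word $w$ if $w$ can be obtained from $u$ by deleting letters.

A {\em labelling} of $\pi\in\SS_N$ is a sequence of letters $c=(c_1,\ldots,c_N)$ with
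$c_1\leq\cdots\leq c_N$ and $c_i<c_{i+1}$ for all $i\in\DD(\pi)$. Let $\pi(c)$ be the word
of length $N$ having $c_i$ in position $\pi_i$ for each $i$. A word {\em hosts} $\pi$ if it
includes $\pi(c)$ for some labelling $c$. Denote by $h_\pi(\beta)$ the number of words of
content $\beta$ that host $\pi$.

\begin{lemma}\label{words}
Let $\beta=(\beta_1,\ldots,\beta_K)$ have sum $n$. Then $h_\pi(\beta)$ is the number of
$\sigma\in\SS_n$ that contain $\pi$ and satisfy
$\DD(\sigma)\subseteq\{\beta_1,\beta_1+\beta_2,\ldots,\beta_1+\cdots+\beta_{K-1}\}$.
Consequently, $\pi\approx\tau$ if and only if $h_\pi(\beta)=h_\tau(\beta)$ for all $\beta$.
\end{lemma}

\pf Given a word $u$ of content $\beta$, list the positions of the smallest letter in
increasing order, then those of the next letter, and so on. This is a bijection onto the
set of $\sigma\in\SS_n$ satisfying the condition on $\DD(\sigma)$. The entry $t$ precedes
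$t'$ in $\sigma$ if and only if $u_t<u_{t'}$, or $u_t=u_{t'}$ and $t<t'$. Hence a sequence
$t_1\ldots t_N$ order-isomorphic to $\pi$ is a subsequence of $\sigma$ if and only if
$c=(u_{t_1},\ldots,u_{t_N})$ is a labelling of $\pi$. In that case the letters of $u$ in
these positions spell $\pi(c)$. This proves the first assertion, and the second follows by
inclusion-exclusion. \qed

\begin{example}
The word $21312$ corresponds to $\sigma=24153$. It includes $131$, which is the word of the
labelling $(1,1,3)$ of $132$. The corresponding occurrence of $132$ in $\sigma$ is $243$.
\end{example}

In the rest of this section the letters are positive integers. Let $P(v)$ be the insertion
tableau of a word $v$ under the RSK correspondence. We use the following standard facts;
see \cite[Chapters 1--3 and Appendix A.2]{Fulton}.
\begin{itemize}
\item[(a)] The number of columns of $P(v)$ is the maximum length of a weakly increasing
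subsequence of $v$. The number of rows is the maximum length of a strictly decreasing one.
\item[(b)] The tableau $P(vc)$ is obtained from $P(v)$ by row insertion of the letter $c$,
and $P(cv)$ by column insertion. Each kind of insertion is a bijection from the pairs
consisting of a semistandard tableau of shape $\nu$ and a letter to the semistandard
tableaux whose shape is $\nu$ with one box added.
\item[(c)] Erasing all copies of the largest letter from $v$ erases them from $P(v)$.
\end{itemize}

Given $\lambda=(\lambda_1\geq\cdots\geq\lambda_n\geq1)$, let $W(\lambda)$ be the set of
words $u_1\ldots u_n$ with $u_t\leq\lambda_t$ for all $t$. For $u\in W(\lambda)$, let
$u[t]$ be the word formed by the letters of $u_1\ldots u_t$ that are at most $\lambda_t$.
The next lemma is a form of Krattenthaler's growth diagram bijection \cite{Krat}; see also
\cite{GKZ,JM}. We include a proof by insertion and deletion, in the manner of \cite{CDDSY}.

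\begin{lemma}\label{theta}
There is a content preserving bijection $\theta:W(\lambda)\to W(\lambda)$ such that, for
all $u$ and $t$,
\begin{itemize}
\item[\rm(1)] the longest weakly increasing subsequences of $u[t]$ are as long as the
longest weakly decreasing subsequences of $\theta(u)[t]$;
\item[\rm(2)] the longest strictly decreasing subsequences of $u[t]$ are as long as the
longest strictly increasing subsequences of $\theta(u)[t]$.
\end{itemize}
\end{lemma}

\pf Put $\lambda_{n+1}=0$ and start with the empty tableau. For $t=1,\ldots,n$, row insert
$u_t$, and then for $c=\lambda_t,\lambda_t-1,\ldots,\lambda_{t+1}+1$ in turn erase all
entries equal to $c$. Record the shape after every operation. We obtain a sequence of
shapes that starts and ends with the empty shape, gains one box at each insertion, and
loses a possibly empty horizontal strip at each erasure. The size of the strip for $c$ is
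the multiplicity of $c$ in $u$.

Every such sequence of shapes comes from exactly one $u\in W(\lambda)$. To find it, run the
process backwards, filling the strip for $c$ with $c$'s and undoing the insertions by (b).
When the $t$th insertion is undone, all entries are at most $\lambda_t$, so the ejected
letter is at most $\lambda_t$. By (b) and (c), the tableau just after the insertion of
$u_t$ is $P(u[t])$.

With column insertion in place of row insertion, we get a second bijection from
$W(\lambda)$ onto the same set of sequences. The tableau just after the insertion of $u_t$
is now the insertion tableau of the reverse of $u[t]$. Let $\theta(u)$ be the word whose
sequence under the second bijection is the sequence of $u$ under the first. Then $\theta$
preserves content, and (1) and (2) follow from (a). \qed

The next lemma adapts the colouring argument of Babson and West \cite{BW} and of Backelin,
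West and Xin \cite{BWX}, which Jel\'\i nek and Mansour \cite{JM} carried over to words. We
need it for patterns that mix weak and strict inequalities.

\begin{lemma}\label{prefix}
Fix $p,s\geq1$ and a content. In each line below, the number of words of this content
having a subsequence $a_1\ldots a_pb_1\ldots b_s$ that satisfies the left condition equals
the number having one that satisfies the right condition:
\begin{align}
&a_1\leq\cdots\leq a_p<b_1<\cdots<b_s, &&a_p\leq\cdots\leq a_1<b_1<\cdots<b_s;\label{weak}\\
&a_p<\cdots<a_1\leq b_1\leq\cdots\leq b_s, &&a_1<\cdots<a_p\leq b_1\leq\cdots\leq b_s.\label{strict}
\end{align}
\end{lemma}

\pf Call $b_1\ldots b_s$ a {\em $c$-tail} if $c<b_1<\cdots<b_s$ in the case of
\eqref{weak}, and if $c\leq b_1\leq\cdots\leq b_s$ in the case of \eqref{strict}. For a
word $u$ of length $n$, let $\lambda_t(u)$ be the largest $c\geq1$ such that
$u_{t+1}\ldots u_n$ includes a $c$-tail, or $0$ if there is none. These numbers weakly
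decrease with $t$. Call the position $t$ {\em low} if $u_t\leq\lambda_t(u)$. Let $C(u)$ be
the set of words $u'$ of length $n$ with $u'_t\leq\lambda_t(u)$ at the low positions of $u$
and $u'_t=u_t$ at the other positions.

We claim that $\lambda_t(u')=\lambda_t(u)$ for all $u'\in C(u)$ and all $t$. Suppose that
$u$ has a $c$-tail after position $t$, and choose one that starts as late as possible. If
it used a low position $j$, there would be a $u_j$-tail after $j$. Since $u_j\geq c$, this
would be a $c$-tail starting later. So the chosen tail uses no low position, and it is
also present in $u'$. Conversely, consider a $c$-tail of $u'$ after position $t$. If it
uses no low position of $u$, then it is present in $u$. If it uses a low position $j$, then
$c\leq u'_j\leq\lambda_j(u)\leq\lambda_t(u)$. This proves the claim.

Thus $u$ and $u'$ have the same low positions, and the sets $C(u)$ partition the words of
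length $n$. Restriction to the low positions identifies $C(u)$ with $W(\lambda)$, where
$\lambda$ lists the numbers $\lambda_t(u)$ for low $t$. A subsequence $a_1\ldots a_p$ of
$u$ ending at position $t$ is followed by a $\max(a_1,\ldots,a_p)$-tail if and only if all
its letters are at most $\lambda_t(u)$, and then all its positions are low. Let $v$ be the
restriction of $u$ to its low positions. It follows that $u$ satisfies one of the four
conditions if and only if some $v[t]$ has a monotone subsequence of length $p$ of the
corresponding kind. Applying the map $\theta$ of Lemma \ref{theta} within each $C(u)$
proves the lemma. \qed

\noindent{\bf Proof of Theorem \ref{th1}.} Put $N=k+m+1$. The patterns $A_{k,m}$ and
$B_{k,m}$ have the same labellings, namely the sequences
\begin{equation}\label{chain}
c_1\leq\cdots\leq c_{k+1}<c_{k+2}<\cdots<c_N ,
\end{equation}
and
$$
A_{k,m}(c)=c_1\ldots c_k\,c_Nc_{N-1}\ldots c_{k+1},\qquad
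B_{k,m}(c)=c_Nc_{N-1}\ldots c_{k+2}\,c_1\ldots c_{k+1}.
$$
Fix a content $\beta=(\beta_1,\ldots,\beta_K)$. Let $g(\beta)$ be the number of words of
content $\beta$ that include some word $c_1c_2\ldots c_N$ satisfying \eqref{chain}.

Reading words backwards shows that $h_{B_{k,m}}(\beta)$ counts the words of content $\beta$
that include some word $c_{k+1}\ldots c_1\,c_{k+2}\ldots c_N$ satisfying \eqref{chain}. By
\eqref{weak} with $p=k+1$ and $s=m$, we have $h_{B_{k,m}}(\beta)=g(\beta)$.

Next, read words backwards and also replace each letter $c$ by $\bar c=K+1-c$. The words
$A_{k,m}(c)$ and $c_1\ldots c_N$ become
$$
\bar c_{k+1}\ldots\bar c_N\,\bar c_k\ldots\bar c_1\qquad\mbox{and}\qquad
\bar c_N\ldots\bar c_{k+1}\,\bar c_k\ldots\bar c_1,
$$
where $\bar c_N<\cdots<\bar c_{k+1}\leq\bar c_k\leq\cdots\leq\bar c_1$. By \eqref{strict}
with $p=m+1$ and $s=k$, we have $h_{A_{k,m}}(\beta)=g(\beta)$. The theorem now follows from
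Lemma \ref{words}. \qed

\section{Proof of Theorem \ref{th2}}

We show that $\DD$-Wilf-equivalence survives the deletion of the first or the last entry of
the patterns. Induction then leaves only a few kinds of pairs, and we separate these by
counting words in three letters.

\subsection{Invariants of $\DD$-Wilf-equivalence}

Fix a finite alphabet and a subset $M$ of {\em marked} letters. For a word $u$, let $u_M$
be the word obtained by deleting the unmarked letters. A word $v$ over $M$ is {\em bad} for
$\pi$ if it includes $\pi(c)_M$ for some labelling $c$ of $\pi$ in the whole alphabet.

\begin{lemma}\label{mark}
If $\pi\approx\tau$, then $\pi$ and $\tau$ have equally many bad words of each content.
\end{lemma}

\pf Fix the multiplicities of the marked letters, and give every unmarked letter
multiplicity $L$. Let $u$ be a uniformly random word of this content, so that $v=u_M$ is
uniformly random as well. If $u$ hosts $\pi$, then $v$ is bad. The marked letters cut $u$
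into a fixed number of segments. As $L\to\infty$, with probability tending to $1$, each
segment includes all words of length at most $N$ in the unmarked letters, where $N$ is the
length of $\pi$. When this happens and $v$ is bad, $u$ hosts $\pi$. So the probability that
$u$ hosts $\pi$ tends to the proportion of words $v$ that are bad for $\pi$. By Lemma
\ref{words}, this probability is the same for $\pi$ and $\tau$. \qed

For $\pi\in\SS_N$ with $N\geq2$, let ${\rm pre}(\pi)$ and ${\rm suf}(\pi)$ be the
permutations order-isomorphic to $\pi_1\ldots\pi_{N-1}$ and $\pi_2\ldots\pi_N$,
respectively.

\begin{lemma}\label{hered}
If $\pi\approx\tau$, then ${\rm pre}(\pi)\approx{\rm pre}(\tau)$ and
${\rm suf}(\pi)\approx{\rm suf}(\tau)$.
\end{lemma}

\pf By reversal it suffices to prove the first assertion, and by complementation we may
assume that $N-1\in\DD(\pi)=\DD(\tau)$. Take the alphabet $[K+1]$ and $M=[K]$. Every
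labelling of $\pi$ has $c_{N-1}<c_N$, so it restricts to a labelling of ${\rm pre}(\pi)$ by
marked letters. Conversely, every such labelling of ${\rm pre}(\pi)$ extends by $c_N=K+1$.
Hence a word is bad for $\pi$ if and only if it hosts ${\rm pre}(\pi)$. The same holds for
$\tau$, and we conclude by Lemmas \ref{mark} and \ref{words}. \qed

From now on, $\rho_1,\ldots,\rho_r$ denote the blocks of $\pi$ from left to right, and
$\alpha_1,\ldots,\alpha_r$ denote their lengths. In the alphabet $\{0,1,\ldots,r\}$, the
pattern $\pi$ has exactly $N+1$ labellings $c^{(0)},\ldots,c^{(N)}$. In $c^{(j)}$, an entry
of $\rho_g$ is labelled $g-1$ if it is among the first $j$ entries of $\pi$, and is
labelled $g$ otherwise. Indeed, in any labelling, the label minus the index of the block is
weakly increasing along $\pi$ and lies in $\{-1,0\}$.

We need two more pieces of notation. For distinct blocks $\rho_g,\rho_h$ and letters $x,y$,
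list the entries of the two blocks in increasing order, and replace those of $\rho_g$ by
$x$ and those of $\rho_h$ by $y$. Denote the resulting word by
$\langle\rho_g,\rho_h\rangle_{xy}$. If a word $w$ has $s$ copies of $x$ and no $y$, and
$0\leq j\leq s$, let $w^{(j)}$ be obtained by keeping the first $j$ copies of $x$ and
changing the others to $y$.

\begin{lemma}\label{three}
Let $1\leq i<r$. In the alphabet $\{0,1,\ldots,r\}$ mark the letters $x=0$, $y=i$ and
$z=r$, and put $\omega=\langle\rho_1,\rho_r\rangle_{xz}$.
\begin{itemize}
\item[\rm(1)] If $i=1$, then a word with fewer than $\alpha_1$ copies of $x$ is bad if and
only if it includes some $\omega^{(j)}$.
\item[\rm(2)] If $i=1$ and $r\geq3$, then a word is bad if and only if it includes
$\langle\rho_1,\rho_2\rangle_{xy}$ or some $\omega^{(j)}$.
\item[\rm(3)] If $2\leq i\leq r-2$, then a word is bad if and only if it includes one of
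$\langle\rho_i,\rho_r\rangle_{yz}$, $\omega$ and $\langle\rho_1,\rho_{i+1}\rangle_{xy}$.
\end{itemize}
\end{lemma}

\pf Write $v_j=\pi(c^{(j)})_M$. For $\alpha_1\leq j\leq N-\alpha_r$, the word $v_j$
includes $\omega$. If $i\leq r-2$ and $j\geq N-\alpha_r$, then $v_j$ includes
$\langle\rho_1,\rho_{i+1}\rangle_{xy}$, with equality for $j=N$.

If $i=1$, then $v_j=\omega^{(j)}$ for $j\leq\alpha_1$, while $v_j$ has $\alpha_1$ copies of
$x$ for $j\geq\alpha_1$. This gives (1) and (2). If $i\geq2$, then $v_j$ includes
$\langle\rho_i,\rho_r\rangle_{yz}$ for $j\leq\alpha_1$, with equality for $j=0$. Moreover
$v_j=\omega$ for $j=\alpha_1+\cdots+\alpha_i$. This gives (3). \qed

The next two lemmas count words that include given words. Part (1) of the first is well
known.

\begin{lemma}\label{content}
Fix a content $\beta$.
\begin{itemize}
\item[\rm(1)] The number of words of content $\beta$ that include $w$ depends only on the
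content of $w$.
\item[\rm(2)] The number of words of content $\beta$ that include both $w_1xw_2$ and
$w_1yw_2$ depends only on the letters $x,y$ and the content of $w_1w_2$.
\end{itemize}
\end{lemma}

\pf Give each letter $c$ a commuting weight $X_c$, and put $S=\sum_cX_c$. Consider the
words that include $w$ but have no proper prefix including $w$. Their generating function
is the product of $X_c/(1-S+X_c)$ over the letters $c$ of $w$, counted with multiplicity.
The same holds with suffixes in place of prefixes.

A word including $w$ factors uniquely into its shortest prefix including $w$ and an
arbitrary word. A word including both $w_1xw_2$ and $w_1yw_2$ factors uniquely into its
shortest prefix including $w_1$, an arbitrary word in which $x$ and $y$ both occur, and its
shortest suffix including $w_2$. Multiplying generating functions gives both assertions.
\qed

\begin{lemma}\label{adjacent}
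Let $w$ have $s$ copies of $x$ and no $y$, and let $1\leq p\leq s-1$. Consider the words
with $p+1$ copies of $x$, $s-p+1$ copies of $y$, and as many copies of every other letter
as $w$. The number of them that include some $w^{(j)}$ is $\kappa-\varepsilon$. Here
$\kappa$ depends only on $p$ and the content of $w$, while $\varepsilon=1$ if the $p$th and
$(p+1)$st copies of $x$ are adjacent in $w$, and $\varepsilon=0$ otherwise.
\end{lemma}

\pf Let $U_j$ be the set of these words that include $w^{(j)}$. It is empty unless
$|j-p|\leq1$. The number in question is
$$
|U_{p-1}|+|U_p|+|U_{p+1}|-|U_{p-1}\cap U_p|-|U_p\cap U_{p+1}|
-|(U_{p-1}\cap U_{p+1})\setminus U_p| .
$$
By Lemma \ref{content}, the first five terms depend only on $p$ and the content of $w$. It
remains to show that $(U_{p-1}\cap U_{p+1})\setminus U_p$ has $\varepsilon$ elements.

Let $v\in U_{p-1}\cap U_{p+1}$. An occurrence of $w^{(j)}$ in $v$ uses all the letters of
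$v$ other than $x$ and $y$. These letters cut $v$ and $w^{(j)}$ into corresponding
segments, and inclusion can be tested segment by segment. If the $p$th and $(p+1)$st copies
of $x$ lie in different segments of $w$, then each segment of $w^{(p)}$ equals the
corresponding segment of $w^{(p-1)}$ or of $w^{(p+1)}$. Hence $v\in U_p$.

Otherwise these two copies lie in one segment, with $e$ letters before them and $f$ letters
after them in that segment. The word $w^{(p-1)}$ uses every $y$ of $v$, and $w^{(p+1)}$
uses every $x$. So all other segments of $v$ equal those of $w^{(p)}$. The remaining
segment has $e+2$ copies of $x$ and $f+2$ copies of $y$, and it includes $x^ey^{f+2}$ and
$x^{e+2}y^f$. This happens exactly when it has the form $x^ev'y^f$ with $v'$ a
rearrangement of $xxyy$. Such a word includes $x^{e+1}y^{f+1}$ if and only if
$v'\neq yyxx$. Thus exactly one $v$ lies outside $U_p$. \qed

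We now make Lemma \ref{three}(2) explicit when $r\geq3$, $\alpha_1=2$ and $\alpha_r\leq2$.
Let $v$ be one of the six rearrangements of $xxyy$. Let $T(\omega,v)$ be the number of
words that arise from $v$ by inserting $\alpha_r$ copies of $z$ and that include some
$\omega^{(j)}$. The two $x$'s of $\omega$ may be represented by the letters in any two
positions of $v$ that do not spell $yx$. Table \ref{tab} lists these pairs of positions and
the resulting values of $T$. For instance, $T(xzx,yyxx)=2$ counts the words $yzyxx$ and
$yyxzx$.

\begin{table}[ht]
\centering\small
\begin{tabular}{c|cccccc}
$v$ & $xxyy$ & $xyxy$ & $yxxy$ & $xyyx$ & $yxyx$ & $yyxx$\\
pairs & all & all but $23$ & $14,23,24,34$ & $12,13,14,23$ & $13,23,24$ & $12,34$\\
\hline
$zxx$  &3&3&3&2&2&3\\
$xzx$  &3&3&3&3&3&2\\
\hline
$zzxx$ &6&6&6&3&3&6\\
$zxzx$ &6&6&6&4&5&4\\
$zxxz$ &6&5&5&5&4&5\\
$xzzx$ &6&6&6&6&5&2\\
$xzxz$ &6&6&4&6&5&4
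\end{tabular}
\caption{The numbers $T(\omega,v)$, with rows indexed by $\omega$.}\label{tab}
\end{table}

Put $\eta=\langle\rho_1,\rho_2\rangle_{xy}$, and let $V(\eta)$ be the set of rearrangements
of $xxyy$ that do not include $\eta$. By Lemma \ref{three}(2), the number of bad words with
two $x$'s, two $y$'s and $\alpha_r$ copies of $z$ is
\begin{equation}\label{count}
\big(6-|V(\eta)|\big)\binom{4+\alpha_r}{\alpha_r}+\sum_{v\in V(\eta)}T(\omega,v).
\end{equation}
If $\alpha_2\geq3$, then $V(\eta)$ consists of all six words. If $\alpha_2=2$, it consists
of all of them except $\eta$. If $\alpha_2=1$, then $\eta$ is $xyx$ or $yxx$, and
$$
V(xyx)=\{xxyy,\,yxxy,\,yyxx\},\qquad V(yxx)=\{xxyy,\,xyxy,\,xyyx\}.
$$

\subsection{Exchanging the first and the last entry}

The following lemma treats the pairs about which Lemma \ref{hered} gives no information.

\begin{lemma}\label{swap}
Let $N\geq6$, and let $\pi\in\SS_N$ satisfy $\pi_1=a$ and $\pi_N=a+1$. Let $\tau$ be
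obtained from $\pi$ by exchanging these two entries. Then $\pi\not\approx\tau$.
\end{lemma}

\pf Suppose that $\pi\approx\tau$. Call an entry {\em small} if it is less than $a$, and
{\em large} if it is greater than $a+1$. Reversal and complementation turn $\{\pi,\tau\}$
into another pair of the same kind, and we rename its members accordingly. Up to these
symmetries there are three cases. In each we combine Lemmas \ref{mark} and \ref{three}.

\noindent{\it Case 1. $\pi_1<\pi_2<\pi_3$.} Here $\alpha_1\geq3$ and $r\geq2$. The word
$\omega$ equals $z^{\alpha_r-1}xzx^{\alpha_1-1}$ for $\pi$ and $z^{\alpha_r}x^{\alpha_1}$
for $\tau$. Take $i=1$, and count the bad words with two $x$'s, $\alpha_1$ copies of $y$
and $\alpha_r$ copies of $z$. By Lemma \ref{three}(1) and Lemma \ref{adjacent} with $p=1$,
there are $\kappa$ of them for $\pi$ and $\kappa-1$ for $\tau$. This is a contradiction.

\noindent{\it Case 2. $\pi_1<\pi_2>\pi_3$ and $\pi_{N-2}<\pi_{N-1}>\pi_N$.} Here $r\geq3$,
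$\alpha_1=2$ and $\alpha_r=1$. The word $\eta$ is the same for both patterns, while
$\omega$ is $xzx$ for $\pi$ and $zxx$ for $\tau$. The difference of these two rows of Table
\ref{tab} is $(0,0,0,1,1,-1)$. By \eqref{count}, its sum over $V(\eta)$ must vanish. The
sum is $1$ if $\alpha_2\geq3$ or $\eta=yxx$, and it is $-1$ if $\eta=xyx$. So $\alpha_2=2$,
and $\eta$ is $xyyx$ or $yxyx$. In particular, $\pi_3<\pi_4>\pi_5$ and $\pi_4$ is large.

The reversed pair also falls under Case 2. Hence $\pi_{N-4}<\pi_{N-3}>\pi_{N-2}$ and
$\pi_{N-3}$ is large. After reversing the pair if necessary, we may also assume that
$\pi_{N-1}<\pi_2$. Now $2$, $N-3$ and $N-1$ are distinct descents, so $r\geq4$. We apply
Lemma \ref{three}(3) with $i=r-2$. For both patterns,
$$
\langle\rho_{r-2},\rho_r\rangle_{yz}=y^ezy^f,\qquad\mbox{where } f\geq1\mbox{ and } b:=e+f\geq2 .
$$
Moreover $\rho_{r-1}=\pi_{N-2}\pi_{N-1}$ and $\pi_1<\pi_{N-1}<\pi_2$. So the word
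$\zeta=\langle\rho_1,\rho_{r-1}\rangle_{xy}$, which is also common to both patterns, is
$xyyx$ or $yxyx$.

Consider the words with two $x$'s, $b$ copies of $y$ and one $z$ that do not include
$\zeta$. Among those with exactly $t$ copies of $y$ before $z$, let $d(t)$ be the number
that include $zxx$ minus the number that include $xzx$. Such a word includes $y^ezy^f$ if
and only if $t=e$. Since $\pi$ and $\tau$ have equally many bad words,
\begin{equation}\label{dt}
\sum_{t=0}^b d(t)=d(e).
\end{equation}
Let $g_1\leq g_2$ be the numbers of $y$'s before the two $x$'s. For fixed $t$, the words
including $zxx$ correspond to the pairs with $t\leq g_1\leq g_2\leq b$. The words including
$xzx$ correspond to the pairs with $0\leq g_1\leq t\leq g_2\leq b$.

If $\zeta=yxyx$, then $\zeta$ is not included exactly when $g_1=0$ or $g_1=g_2$. This gives
$d(0)=(2b+1)-(b+1)=b$, and $d(t)=(b-t+1)-(b-t+2)=-1$ for $t\geq1$. So the left side of
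\eqref{dt} is zero and the right side is not.

If $\zeta=xyyx$, then $\zeta$ is not included exactly when $g_2-g_1\leq1$. There are
$2(b-t)+1$ such pairs of the first kind. Those of the second kind are $(t,t)$, together
with $(t-1,t)$ if $t>0$ and $(t,t+1)$ if $t<b$. So the left side of \eqref{dt} is
$b(b+1)-2b=b(b-1)$. Recall that $e<b$. If $e=0$, then $d(e)=2b-1$ is odd. If $e>0$, then
$d(e)=2f-2\leq2b-4<b(b-1)$. In both cases \eqref{dt} fails.

\noindent{\it Case 3. $\pi_1<\pi_2>\pi_3$ and $\pi_{N-2}>\pi_{N-1}<\pi_N$.} Here $r\geq3$
and $\alpha_1=\alpha_r=2$. Again $\eta$ is the same for both patterns, while $\omega$ is
$zxzx$ for $\pi$ and $zzxx$ for $\tau$. The difference of these rows of Table \ref{tab} is
$(0,0,0,1,2,-2)$, and its sum over $V(\eta)$ must vanish. The sum is $1$ if
$\alpha_2\geq3$ or $\eta=yxx$, and it is $-2$ if $\eta=xyx$. So $\alpha_2=2$ and
$\eta=xyyx$. Thus $\pi_2>\pi_3<\pi_4$, and $\pi_2$ and $\pi_3$ are large. The reverse of
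the complement of the pair also falls under Case 3. Hence
$\pi_{N-3}<\pi_{N-2}>\pi_{N-1}$, and $\pi_{N-2}$ and $\pi_{N-1}$ are small.

Now replace both patterns by their complements, and let $\rho_1,\ldots,\rho_r$ denote the
new blocks. Then $\alpha_1=\alpha_r=1$, the block $\rho_2$ consists of two small entries,
and $\rho_{r-1}$ consists of two large entries. Let $i$ be the largest index such that
$\rho_i$ consists of two small entries. Then $2\leq i\leq r-2$. Suppose that $\rho_{i+1}$
has $e$ small and $f$ large entries, so that $e+f\geq1$. The three words in Lemma
\ref{three}(3) are $yyz$, $\omega$ and $y^exy^f$, where $\omega$ is $xz$ for one pattern
and $zx$ for the other.

Consider the rearrangements of $xyyz$ that do not include $yyz$. Give such a word the
weight $1$ if $x$ precedes $z$, and $-1$ otherwise. By Lemma \ref{mark}, the words not
including $y^exy^f$ have total weight zero. The words with exactly $0$, $1$ or $2$ copies
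of $y$ before $x$ have total weight $1$, $-1$ or $-2$, respectively. A word includes
$y^exy^f$ exactly when this number of copies lies in the interval $[e,2-f]$. So the weights
belonging to this interval must add up to $-2$. The interval is not all of $\{0,1,2\}$,
because $e+f\geq1$. Hence it is $\{2\}$, and $(e,f)=(2,0)$. This contradicts the choice of
$i$. \qed

\subsection{The induction}

For short patterns we use the following result of Dokos et al. They proved it for length
$3$ and verified it by computer for lengths $4$ and $5$. It is trivial for shorter patterns.

\begin{lemma}\label{base}
{\rm(\cite{DDJSS}, Section 2)}
Two distinct $\maj$-Wilf-equivalent patterns of length at most $5$ form a standard pair, or
both belong to $\{1423,2314,2413\}$, or both belong to $\{4132,3241,3142\}$.
\end{lemma}

\noindent{\bf Proof of Theorem \ref{th2}.} The listed equivalences hold by Theorem
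\ref{th1}, by Bloom's descent set preserving bijections \cite{Bloom}, and by
complementation. For the converse, let $\pi\approx\tau$ be distinct patterns of length $N$.
Lemma \ref{base} settles $N\leq5$. Let $N\geq6$, and assume that distinct equivalent
patterns of length $N-1$ always form a standard pair.

Suppose first that ${\rm pre}(\pi)={\rm pre}(\tau)$ and ${\rm suf}(\pi)={\rm suf}(\tau)$.
Then $\pi$ and $\tau$ differ only in the relative order of their first and last entries. So
these entries are consecutive integers, and $\tau$ is obtained by exchanging them. This
contradicts Lemma \ref{swap}.

By Lemma \ref{hered}, the induction hypothesis and symmetry, we may therefore assume that
$$
{\rm pre}(\pi)=A_{k,m},\qquad {\rm pre}(\tau)=B_{k,m},\qquad k+m=N-2 .
$$
If $k\geq2$, then ${\rm suf}(\pi)$ and ${\rm suf}(\tau)$ begin with copies of the distinct
patterns $A_{k-1,m}$ and $B_{k-1,m}$. In that case they form a standard pair. We
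distinguish two cases.

\noindent{\it Case 1. $N-1\in\DD(\pi)$.} Since $\tau_{N-1}$ is the smallest of
$\tau_1,\ldots,\tau_{N-1}$, we have $\tau=B_{k,m+1}$. If $k\geq2$, then
${\rm suf}(\tau)=B_{k-1,m+1}$, and so ${\rm suf}(\pi)=A_{k-1,m+1}$. Hence
$\pi_k<\pi_N<\pi_{N-1}$ and $\pi=A_{k,m+1}$. If $k=1$, then $\pi$ is either $A_{1,m+1}$ or
the permutation obtained from it by exchanging its first and last entries $1$ and $2$.
Since $\pi\approx\tau\approx A_{1,m+1}$ by Theorem \ref{th1}, Lemma \ref{swap} excludes the
second possibility. Thus $\{\pi,\tau\}$ is a standard pair.

\noindent{\it Case 2. $N-1\notin\DD(\pi)$.} If $k\geq2$, then ${\rm suf}(\pi)$ has a
descent lying between two ascents, so it belongs to no standard pair. Therefore $k=1$ and
$m\geq3$. Both patterns have $r\geq3$, $\alpha_1=\alpha_r=2$ and $\alpha_2=1$.

For $\pi$ we have $\pi_1<\pi_{N-1}<\pi_3<\pi_2$. So $\eta=xyx$, and $\omega$ is $xzzx$ or
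$xzxz$. By Table \ref{tab}, the number \eqref{count} is $45+14$ in both cases. For $\tau$
we have $\tau_{N-1}<\tau_3<\tau_1<\tau_2$. So $\eta=yxx$, and $\omega$ is $zzxx$, $zxzx$ or
$zxxz$. The number \eqref{count} is then $45+15$, $45+16$ or $45+16$, respectively. This
contradicts Lemma \ref{mark}, so Case 2 does not occur. \qed

\section{Proof of Theorem \ref{th3}}

We only need permutations that are one or two entries longer than the pattern. Without
regard to descents, such permutations were counted by Ray and West \cite{RW}; our argument
does not use their formula. For $E\subseteq[n-1]$, let $s_\pi(n,E)$ be the number of
$\sigma\in\SS_n$ that contain $\pi$ and have descent set $E$. Two patterns are
$\maj$-Wilf-equivalent if and only if $\maj$ is equally distributed on the permutations of
each length that contain them.

\begin{lemma}\label{extreme}
Let $\pi\in\SS_N$ have $d$ descents, and let $n\geq N$. Then $s_\pi(n,E)=0$ unless
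$d\leq|E|\leq d+n-N$. If $|E|=d$ or $|E|=d+n-N$, then $s_\pi(n,E)$ depends on $\pi$ only
through $N$ and $\DD(\pi)$.
\end{lemma}

\pf The pattern $\pi$ has no labelling in an alphabet of at most $d$ letters. In an
alphabet of $d+1$ letters it has exactly one, whose word has content
$(\alpha_1,\ldots,\alpha_{d+1})$. The assertions for $|E|\leq d$ now follow from Lemmas
\ref{words} and \ref{content}(1). Those for $|E|\geq d+n-N$ follow by complementation. \qed

\noindent{\bf Proof of Theorem \ref{th3}(1).} Equivalent patterns have the same length $N$.
Let $\pi\in\SS_N$ have $r$ blocks, and let $\sigma\in\SS_{N+1}$ contain $\pi$. By Lemma
\ref{extreme}, $\sigma$ has $r$ or $r+1$ blocks.

In the first case, the word of $\sigma$ is obtained by inserting some letter $i\in[r]$ into
the word of the unique labelling of $\pi$ in $[r]$. For a given $i$ this yields
$N+1-\alpha_i$ distinct words. The corresponding permutations all have major index
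$\maj(\pi)+r-i$.

In the second case, $\sigma^C$ and $\pi^C$ both have $N+1-r$ blocks. By the first case,
$\maj(\sigma^C)\leq\maj(\pi^C)+N-r$. Since $\maj(\sigma)+\maj(\sigma^C)=\binom{N+1}{2}$ and
$\maj(\pi)+\maj(\pi^C)=\binom N2$, we get $\maj(\sigma)\geq\maj(\pi)+r$.

Thus the lowest $r$ nonzero coefficients of $\sum_\sigma q^{\maj(\sigma)}$ are
$N+1-\alpha_r,\ldots,N+1-\alpha_1$, in this order. From them we read off
$\alpha_r,\alpha_{r-1},\ldots$, stopping when the sum reaches $N$. This determines
$\DD(\pi)$. \qed

\noindent{\bf Proof of Theorem \ref{th3}(2).} By Theorem \ref{th1} and complementation, it
suffices to show that a pattern $\pi$ that is $\maj$-Wilf-equivalent to $A=A_{k,m}$ equals
$A_{k,m}$ or $B_{k,m}$. Put $N=k+m+1$ and $\mu=\maj(A)$. By part (1),
$$
\pi_1<\cdots<\pi_{k+1}>\cdots>\pi_N .
$$
For $E\subseteq[N+1]$, put $\delta(E)=s_\pi(N+2,E)-s_A(N+2,E)$. By Lemma \ref{extreme},
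$\delta(E)=0$ unless $|E|=m+1$. Let $|E|=m+1$, and let
$\beta=(\beta_0,\ldots,\beta_{m+1})$ list the block lengths of a permutation in
$\SS_{N+2}$ with descent set $E$. Since $\delta$ vanishes on the proper subsets of $E$,
Lemma \ref{words} gives $\delta(E)=h_\pi(\beta)-h_A(\beta)$. We use the alphabet
$\{0,1,\ldots,m+1\}$ and the labellings $c^{(j)}$ of Section 3.1, with $x=0$ and $y=1$.

\noindent{\it Case 1. $\beta_0\leq k$.} The word $w=\pi(c^{(k+1)})$ has $k+1$ copies of
$x$, no $y$, and one copy of each other letter. We have $\pi(c^{(j)})=w^{(j)}$ for
$j\leq k+1$. A word of content $\beta$ can include $\pi(c^{(j)})$ only if
$k+1-\beta_1\leq j\leq\beta_0$. Note that $\beta_0+\beta_1\leq k+3$. If
$\beta_0+\beta_1\leq k+2$ or $\beta_0=1$, then at most two values of $j$ are possible, and
they are consecutive. In that case $\delta(E)=0$ by Lemma \ref{content}. Otherwise
$\beta=(p+1,k+2-p,1,\ldots,1)$ with $1\leq p\leq k-1$, and $E$ equals
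$$
E_p=\{p+1\}\cup\{k+3,\ldots,k+m+2\}.
$$
The $p$th and $(p+1)$st copies of $x$ are adjacent in $w$ if and only if
$\pi_{p+1}=\pi_p+1$, and this equality holds for $A$. By Lemma \ref{adjacent},
$\delta(E_p)=0$ if $\pi_{p+1}=\pi_p+1$, and $\delta(E_p)=1$ otherwise. The elements of
$E_p$ have sum $\mu+2m+p+1\leq\mu+k+2m$.

\noindent{\it Case 2. $\beta_0\geq k+1$.} Then $E$ is one of the sets
$$
F_i=\{k+1,\ldots,k+m+2\}\setminus\{k+1+i\},\qquad 0\leq i\leq m+1,
$$
and the elements of $F_i$ have sum $\mu+k+2m+2-i$. The reverse of a permutation with
descent set $F_i$ has descent set $\{m+2-i\}\cup\{m+3,\ldots,m+k+2\}$. The first $m$
entries of $A^R$ are consecutive integers. So for $i\geq2$ the argument of Case 1 applies
to $\pi^R$ and $A^R$, with $k$ and $m$ interchanged and $p=m+1-i$. It gives
$\delta(F_{m+1})=0$. For $2\leq i\leq m$, it gives $\delta(F_i)=0$ if
$\pi_{k+i}=\pi_{k+i+1}+1$, and $\delta(F_i)=1$ otherwise.

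Now add up $\delta(E)$ over all sets $E$ whose elements have sum at most $\mu+k+2m$. The
result is zero, since $\pi$ and $A$ are $\maj$-Wilf-equivalent. The sets $F_0$ and $F_1$ do
not occur in this sum, so all its terms are nonnegative. Hence $\delta(E_p)=0$ for
$1\leq p\leq k-1$ and $\delta(F_i)=0$ for $2\leq i\leq m$. This means that
$\{\pi_1,\ldots,\pi_k\}$ and $\{\pi_{k+2},\ldots,\pi_N\}$ are intervals of integers. Since
$\pi_{k+1}=N$, we conclude that $\pi$ is $A_{k,m}$ or $B_{k,m}$. \qed

\end{document}
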